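\documentclass{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\O}{{\mathscr O}}
\renewcommand{\S}{{\mathscr S}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\un}{^{(n)}}
\newcommand{\uo}{^{(1)}}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\upharpoonright}}

\title[Symmetric Precomplete Clones]{A Short Proof That Symmetric Precomplete Clones On Infinite Sets Contain All Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinsker proved that a precomplete clone on an infinite set must contain every permutation if it is closed under conjugation. We give a short proof directly from the definitions, valid for all infinite cardinalities. It shows more generally that no proper conjugation-closed clone can be completed by adding a permutation which has as many fixed points as the base set has elements.
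\end{abstract}

\maketitle

\section{Background and the result}

Let $X$ be an infinite set, $\O$ the set of its finitary operations, and $\S$ the group of its permutations. A composition-closed set $\C\subseteq\O$ which includes the projections is a \emph{clone}, and the maximal proper subclones of $\O$ are called \emph{precomplete}. The \emph{conjugate} of an operation $f$ by $\gamma\in\S$ is
$$
f^\gamma(x_1,\ldots,x_n)=\gamma\inv\bigl(f(\gamma(x_1),\ldots,\gamma(x_n))\bigr),
$$
and a clone is \emph{symmetric} iff it contains all conjugates of its members.

There are $2^{2^{|X|}}$ precomplete clones \cite{Ros76}, so classification results concern special families. For example, the precomplete clones which contain $\S$ and omit some unary function were listed by Heindorf \cite{Hei02} for countable $X$, and by Pinsker \cite{Pin05} whenever $|X|$ is regular. Every clone containing $\S$ is symmetric. By the main theorem of \cite{Pin06}, the converse holds for precomplete clones.

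\begin{thm}[Pinsker]\label{THM:main}
Every symmetric precomplete clone on an infinite set contains all permutations of that set.
\end{thm}

The theorem is also recorded in the survey \cite{GP08}, and the original proof is the only earlier one known to us. It begins with the Schreier--Ulam and Baer theorems on normal subgroups of $\S$ and a normal form for terms, which yield an interpolation property for any counterexample. Most of the work then goes into analysing the symmetric clones with this property. This involves classifying, up to conjugacy, the maps all of whose fibres have size $|X|$, followed by a case analysis involving two particular precomplete clones.

Our proof needs neither the normal subgroup theorems, nor the normal form, nor this analysis, and it relies on no outside result. We derive Theorem \ref{THM:main} from the following statement.

\begin{thm}\label{THM:one}
Let $\C$ be a symmetric clone on an infinite set $X$, and let $\alpha\in\S$ have $|X|$ fixed points. If $\C$ and $\alpha$ together generate $\O$, then $\C=\O$.
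\end{thm}

The idea is that composing with $\alpha$ amounts to conjugating in two dual situations: when the arguments are fixed by $\alpha$, and when the function does not distinguish $x$ from $\alpha(x)$. The first gives Lemma \ref{LEM:extend}, which is Pinsker's \emph{co-large approximation property}. The second gives Lemma \ref{LEM:compress}; this is the new step, and it replaces the long part of the original proof. We finish by coding $X$ into a power of a subset and decoding by interpolation, an idea also taken from \cite{Pin06}. The use of invariant sets of functions is standard in clone theory (see \cite{GP08}), and the fact that conjugates of non-injective maps can absorb permutations is familiar from finite transformation semigroups \cite{LM94}.

\subsection{Notation}
We write $\C\un$ for the set of $n$-ary members of $\C$, and $f[S]$ for the image of $S$ under $f$. A subset of $X$ is \emph{large} iff it has cardinality $|X|$, and a \emph{moiety} iff both it and its complement are large. Any bijection between two moieties extends to a permutation of $X$.

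Let $I$ be a set and $R\subseteq X^I$. An operation $f\in\O\un$ \emph{preserves} $R$ iff for all $r_1,\ldots,r_n\in R$ the function $i\mapsto f(r_1(i),\ldots,r_n(i))$ belongs to $R$. The operations preserving $R$ form a clone.

\section{Adding one permutation: The proof of Theorem \ref{THM:one}}

Throughout this section $\C$ and $\alpha$ are as in Theorem \ref{THM:one}, and together they generate $\O$. Thus for any $R\subseteq X^I$,
\begin{equation}\label{EQ:star}
\text{if $\alpha$ and all members of $\C$ preserve $R$, then every operation does.}\tag{$*$}
\end{equation}
Fix two disjoint large sets $A$ and $B$ of fixed points of $\alpha$. Both are moieties.

\begin{lem}\label{LEM:extend}
If $S$ is a moiety and $n\geq 1$, then every function $S^n\to X$ extends to a member of $\C\un$.
\end{lem}
\begin{proof}
Since $\C$ is symmetric and some permutation maps $S$ onto $A$, we may assume $S=A$. The set
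$$
R=\{g\rest_{A^n}: g\in\C\un\}
$$
is preserved by $\C$. It is also preserved by $\alpha$, because $\alpha\circ g$ agrees on $A^n$ with the conjugate $g^{\alpha\inv}$. By \eqref{EQ:star}, every $f\in\O\un$ preserves $R$. Applying $f$ to the restrictions of the $n$ projections gives $f\rest_{A^n}\in R$.
\end{proof}

\begin{lem}\label{LEM:compress}
For every moiety $S$ there is $v\in\C\uo$ which is injective on $S$ and satisfies $v[X]\subseteq A$.
\end{lem}
\begin{proof}
The set
$$
R=\{h\in\C\uo: h\circ\alpha=h\}
$$
is preserved by $\C$. It is also preserved by $\alpha$, because for $h\in R$ we have $\alpha\circ h=\alpha\circ h\circ\alpha\inv\in\C$ and $(\alpha\circ h)\circ\alpha=\alpha\circ h$. By \eqref{EQ:star}, every operation preserves $R$.

Lemma \ref{LEM:extend}, applied to the moiety $X\sm B$, provides $u\in\C\uo$ which is the identity on $A$ and constant on $X\sm(A\cup B)$. As $\alpha$ fixes $A\cup B$ pointwise and permutes its complement, $u\in R$.

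Choose an injection $j:X\to A$ and $\gamma\in\S$ with $\gamma[S]=A$. Since $\gamma\circ j$ preserves $R$, the function $\gamma\circ j\circ u$ lies in $\C$. Hence so does its conjugate by $\gamma$, namely $v=j\circ u\circ\gamma$. This function is injective on $S$ and takes its values in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:one}]
Partition $X$ into large sets $X_1,X_2,X_3$, and let $v_i\in\C\uo$ be given by Lemma \ref{LEM:compress} for the moiety $X\sm X_i$. Any two points lie together in one of these three moieties, so the map
$$
e=(v_1,v_2,v_3):X\to A^3
$$
is injective. Therefore every $f\in\O\un$ can be written as
$$
f(x_1,\ldots,x_n)=g(e(x_1),\ldots,e(x_n))
$$
for some $g:A^{3n}\to X$. By Lemma \ref{LEM:extend}, $g$ extends to a member of $\C$. Thus $f$ is a composite of members of $\C$, and $f\in\C$.
\end{proof}

\section{Precomplete clones: The proof of Theorem \ref{THM:main}}

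It remains to see that the permutations covered by Theorem \ref{THM:one} generate $\S$. This is well known; the appendix of \cite{Ber06} proves a stronger statement by a similar argument.

\begin{lem}\label{LEM:product}
Every $\gamma\in\S$ is a product of two permutations, each with $|X|$ fixed points.
\end{lem}
\begin{proof}
Partition $X$ into large sets $X_1,\ldots,X_4$. For some $k$ the set $T=X_1\cap\gamma\inv[X_k]$ is large, and after renumbering $X_2,X_3,X_4$ we may assume $k\leq 2$. The map which is $\gamma$ on $T$ and the identity on $X_3$ is a bijection from $T\cup X_3$ onto $\gamma[T]\cup X_3$. Both sets are large and disjoint from $X_4$, so this map extends to some $\beta\in\S$. Now $\gamma=\beta\circ(\beta\inv\circ\gamma)$, where the first factor fixes $X_3$ pointwise and the second fixes $T$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Suppose that a symmetric precomplete clone $\C$ omits some permutation. By Lemma \ref{LEM:product}, it omits a permutation $\alpha$ with $|X|$ fixed points. By precompleteness, $\C$ and $\alpha$ generate $\O$. Theorem \ref{THM:one} now gives $\C=\O$, a contradiction.
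\end{proof}

\begin{thebibliography}{Ros76}

\bibitem[Ber06]{Ber06} G.~M. Bergman, \emph{Generating infinite symmetric groups}, Bull. London Math. Soc. \textbf{38} (2006), 429--440. arXiv:math/0401304.

\bibitem[GP08]{GP08} M.~Goldstern and M.~Pinsker, \emph{A survey of clones on infinite sets}, Algebra Universalis \textbf{59} (2008), 365--403. arXiv:math/0701030.

\bibitem[Hei02]{Hei02} L.~Heindorf, \emph{The maximal clones on countable sets that include all permutations}, Algebra Universalis \textbf{48} (2002), 209--222.

\bibitem[LM94]{LM94} I.~Levi and R.~B. McFadden, \emph{$S_n$-normal semigroups}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 471--476.

\bibitem[Pin05]{Pin05} M.~Pinsker, \emph{Maximal clones on uncountable sets that include all permutations}, Algebra Universalis \textbf{54} (2005), 129--148. arXiv:math/0401103.

\bibitem[Pin06]{Pin06} M.~Pinsker, \emph{Precomplete clones on infinite sets which are closed under conjugation}, Monatsh. Math. \textbf{148} (2006), 139--152. arXiv:math/0409217.

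\bibitem[Ros76]{Ros76} I.~G. Rosenberg, \emph{The set of maximal closed classes of operations on an infinite set $A$ has cardinality $2^{2^{|A|}}$}, Arch. Math. (Basel) \textbf{27} (1976), 561--568.

\end{thebibliography}

\end{document}
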